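\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{\textbf{How far can the frequency range of interferometers be extended? Sharp limits with the ``magnetic'' components of gravitational waves included}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``magnetic'' components of gravitational waves (GWs) do not extend the frequency range of a Michelson interferometer, but folded cavities have useful resonances above that range. We optimize over all geometries made of free mirrors, with no expansion in frequency. For two beams with a given storage time, we find the least upper bound of the sky-averaged squared response at every frequency. It tends to $1/5$, half the long-wavelength Michelson value, and the magnetic components never raise it. For a cavity at a nonzero multiple of its free spectral range, the sharp bound is $1/5$ in general and $8/(5\pi^2)$ if the light retraces its path. A star-shaped ring of five mirrors exceeds the second number, and so outperforms every L-shaped cavity. Finally, for any passive network with coherent light of frequency $\omega_0$ and stored energy $E$, the sky-averaged inverse shot noise has a frequency integral of at most $\omega_0E/6\hbar$. The magnetic and higher-order terms supply exactly one fifth of this limit.
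\end{abstract}

\noindent PACS numbers: 04.80.Nn, 04.30.Nk, 42.60.Da

\bigskip

Laser interferometers such as LIGO and Virgo \cite{ligo,virgo} now observe GWs routinely in the audio band. Neutron star remnants and processes in the early Universe motivate instruments for kilohertz and higher frequencies \cite{review}. In such instruments the wave changes appreciably while the light travels between the mirrors, so the long-wavelength response no longer applies.

Baskaran and Grishchuk \cite{bg} identified the first correction to that response with the ``magnetic'' component of the motion of free masses. The correction grows with frequency, and Corda \cite{corda} asked whether it could extend the range of an interferometer. From plots of the full response of a Michelson interferometer he concluded that it cannot. The full response is also analysed in \cite{rrw}.

That conclusion concerns one geometry. Light which turns in step with the wave can accumulate its effect, as in the ring of Braginsky and Mensky \cite{bm} and in synchronous recycling \cite{drever,vinet}. Nishizawa et al.\ \cite{nishizawa} compared three designs numerically and found the best sky-averaged response for synchronous recycling and for L-shaped cavities. Recent proposals use L-shaped resonators \cite{zhang,guoL,budker} and folded loops \cite{heisig}. Separately, the stored energy is known to limit the product of sensitivity and bandwidth \cite{mizuno,bgkt,twc,miao}, and this limit has been applied to high-frequency detectors in \cite{de,guoQ}. In \cite{guoQ} the antenna response enters as a factor of order one, for which the L-shaped cavity is taken as the optimal choice.

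To our knowledge the optimum over all geometries has not been found. We determine it for two-beam interferometers in statement (I) below and for cavities in statement (II). Statement (III) gives the exact constant in the sensitivity--bandwidth limit for an arbitrary passive network, at arbitrary wavelength.

We set the speed of light to one and work to first order in the GW. The mirrors are free masses, and they and the beam widths are small compared with the arms and with the GW wavelength. The light obeys geometrical optics in vacuum, and radiation pressure is neglected. In the transverse-traceless (TT) gauge the mirrors keep fixed coordinates and their proper time is $t$. A wave with direction $\bn$ and polarization $A=+,\times$ is written as
\begin{equation}
h_{il}=e^A_{il}(\bn)\,h(\tau),\qquad \tau=t-\bn\cdot\bx,\qquad e^A_{il}e^B_{il}=2\delta^{AB}.
\end{equation}
A light path is a polygon $\bx(t)$, with $|t|\le T/2$ and unit tangent $\bu(t)$. Its travel time changes by $\delta T=\frac12\int h_{il}u^iu^l\,dt$ \cite{ew,rakh}. For $h=e^{i\omega\tau}$ this reads
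\begin{equation}\label{delay}
\delta T=\frac12\int_{-T/2}^{T/2}\Phi(\bx(t),\bu(t))\,e^{i\omega t}\,dt,\qquad
\Phi(\bx,\bu)=F^A(\bu)\,e^{-i\omega\bn\cdot\bx},
\end{equation}
where $F^A(\bu)=e^A_{il}u^iu^l$ and $\sum_A(F^A)^2=[1-(\bn\cdot\bu)^2]^2$. Replacing $e^{-i\omega\bn\cdot\bx}$ by $1$, while keeping the light travel times, will be called the \emph{electric approximation}. The magnetic contribution of \cite{bg} is contained in the next term of this exponential. We keep the whole exponential, so no splitting is needed.

Both $\Phi$ and $\delta T$ are functions of $(\bn,A)$. For such functions we define
\[
(f,f')=\Big\langle\sum_A f\,\overline{f'}\Big\rangle,\qquad \|f\|^2=(f,f),
\]
where $\langle\cdot\rangle$ is the average over $\bn$. For two beams of the same duration $T$, the response function and its mean square are
\begin{equation}
H^A=\frac{\delta T_1-\delta T_2}{T},\qquad R(\omega)=\|H\|^2 .
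\end{equation}
A right-angle Michelson interferometer has $R(0)=2/5$.

A path with a fixed number of legs is easily dealt with. Put $\mu=\bn\cdot\bu$. One straight leg contributes at most $|F^A|/[\omega(1-\mu)]$ to $|\delta T|$, and the root sum of squares of this over $A$ is $(1+\mu)/\omega$. If the two beams have $N$ legs in total, the triangle inequality gives
\begin{equation}\label{fixedN}
\Big(\sum_A|H^A|^2\Big)^{1/2}\le\frac{2N}{\omega T}\quad\text{for every }\bn,\qquad R\le\frac{4N^2}{3\omega^2T^2}.
\end{equation}
The case $N=4$ proves the conclusion of \cite{corda}. It also shows that a response of order one requires a number of reflections growing at least in proportion to $\omega T$. From now on $N$ is unrestricted.

\medskip

The sharp bounds rest on one inequality. Since $\sum_AF^A(\bu)F^A(\bu')$ is even in $\bn$, the product of any two functions $\Phi$ is real. Moreover $\|\Phi\|^2=8/15$. The normalized product
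\[
\gamma=\tfrac{15}{8}\big(\Phi(\bx,\bu),\Phi(\bx',\bu')\big)
\]
is the overlap reduction function of two one-arm detectors, whose closed form is known \cite{flanagan,ar}. \emph{We claim that, for all positions, directions and frequencies,}
\begin{equation}\label{key}
\gamma\ge-\frac12,\qquad\text{that is,}\qquad
\|\Phi(\bx,\bu)-\Phi(\bx',\bu')\|^2\le\frac85 ,
\end{equation}
\emph{with equality only if $r\equiv\omega|\bx-\bx'|=0$ and $\bu\cdot\bu'=0$.}

To prove this, take the polar axis along $\bx-\bx'$. Let $\bu$ and $\bu'$ have axial components $a,b$, transverse lengths $p,q$, and relative azimuth $\varphi$. Put
\[
X=ab,\qquad Y=pq\cos\varphi,\qquad Z=pq\sin\varphi,\qquad W=a^2q^2+p^2b^2 .
\]
Then $X^2+Y^2+Z^2+W=1$ and $W\ge2|XY|$. Let $c$ be the axial component of $\bn$, and $\chi$ its azimuth measured from $\bu$. In the polar basis of polarizations,
\[
F^++iF^\times=\Big(-a\sqrt{1-c^2}+\frac p2\big[(c-1)e^{i\chi}+(c+1)e^{-i\chi}\big]\Big)^2 .
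\]
Multiply by the conjugate of the same expression for $\bu'$, take the real part, and average over $\bn$. The result is
\begin{equation}
\gamma=k_0\Big(a^2-\frac{p^2}2\Big)\Big(b^2-\frac{q^2}2\Big)+3k_1XY+\frac34k_2(Y^2-Z^2),
\end{equation}
where, with $I[w]=\int_0^1w(c)\cos(rc)\,dc$,
\[
k_0=\tfrac{15}{8}I[(1-c^2)^2],\qquad k_1=\tfrac54I[1-c^4],\qquad k_2=\tfrac5{16}I[1+6c^2+c^4].
\]
Equivalently,
\begin{equation}\label{form}
\begin{split}
4\gamma+2={}&(2+4k_0)X^2+(2+k_0+3k_2)Y^2+(2+k_0-3k_2)Z^2\\
&+2(1-k_0)W+12k_1XY .
\end{split}
\end{equation}
At $r=0$ all three $k$'s equal one, and $4\gamma+2=6(\bu\cdot\bu')^2$. This settles that case. For $r>0$ we establish the following five estimates:
\begin{equation}\label{five}
\begin{gathered}
\text{(a) }-\tfrac14\le k_0<1,\qquad \text{(b) }k_0+3k_2>-2,\qquad \text{(c) }3k_2-k_0<2,\\
\text{(d) }-1<3k_1-k_0<2,\qquad \text{(e) }6k_1+k_0-3k_2<4 .
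\end{gathered}
\end{equation}

Write $\sinc x=\sin x/x$, and recall that $\sinc x\ge-1/4$. Integration by parts gives
\[
I[w]=w(1)\sinc r+\int_0^1(-cw')\sinc(rc)\,dc .
\]
Hence $I[w]\ge-\frac14\int_0^1w$ if $w$ is nonnegative and nonincreasing. Also $|I[w]|<\int_0^1w$ for any nonzero $w\ge0$. These two facts give (a). They give (b) as well, because
\[
k_0+3k_2=I\big[\tfrac{45}{16}\big]+\tfrac{15}{16}I[2c^2+3c^4]\ge-\tfrac{45}{64}-\tfrac{19}{16}>-2 .
\]
For (d) we write
\[
3k_1-k_0=\tfrac{15}8I[1-c^4]+\tfrac{15}4I[c^2(1-c^2)].
\]
The two weights are nonnegative, with integrals $3/2$ and $1/2$, and the first is decreasing. So $-7/8\le3k_1-k_0<2$.

For (c) we have
\[
2+k_0-3k_2=\tfrac{15}{16}\int_0^1(10c^2-1-c^4)(1-\cos rc)\,dc\ge\tfrac{15}{16}J,
\]
where
\[
J=\int_0^1(9c^2-1)(1-\cos rc)\,dc=2-\Big(\frac8r-\frac{18}{r^3}\Big)\sin r-\frac{18}{r^2}\cos r .
\]
If $r\le\pi$, then $1-\cos rc$ increases with $c$, and $9c^2-1$ changes sign at $c=1/3$. Thus $J\ge2[1-\cos(r/3)]>0$. If $\pi\le r\le3\pi/2$, the closed form gives $J\ge2$. If $r\ge3\pi/2$, it gives $(J-2)^2\le64r^{-2}+36r^{-4}+324r^{-6}<4$. In every case $J>0$.

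For (e), the left side is $I[w]$ with $w=\frac{15}{16}(9-10c^2-7c^4)$. This weight is decreasing and changes sign once, and $\int_0^1w=4$, $\int_0^1c^2w=0$. If $r\le2\pi$, the function $(1-\cos rc)/c^2$ is strictly decreasing in $c$. Therefore
\[
4-I[w]=\int_0^1c^2w\,\frac{1-\cos rc}{c^2}\,dc>0 .
\]
If $r\ge2\pi$, integration by parts gives $|I[w]|\le[\,|w(1)|+w(0)-w(1)\,]/r=375/(16r)<4$.

Now return to eq.~(\ref{form}). By (a), (b) and (c), the coefficients of $X^2$, $Y^2$, $Z^2$ and $W$ are positive. Since $W\ge2|XY|$, the last two terms together are at least $-\sigma(X^2+Y^2)$, where
\[
\sigma=\max\{0,\;6|k_1|-2(1-k_0)\}.
\]
If $k_1\le0$, then $\sigma=0$ by the lower bound in (d). If $k_1>0$, the upper bound in (d) gives $\sigma<2+4k_0$, and (e) gives $\sigma<2+k_0+3k_2$. Hence $4\gamma+2>0$ unless $X=Y=Z=0$. In that remaining case $W=1$ and $4\gamma+2=2(1-k_0)>0$. This proves (\ref{key}).

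The inequality depends on the polarizations of General Relativity. For vector polarizations, two collinear arms would have overlap $\frac{15}2I[c^2(1-c^2)]$, which is about $-0.64$ at $r=3\pi/2$.

\medskip

We can now optimize the response. For $0\le\lambda\le1$ define
\begin{equation}\label{G}
g(\lambda,\xi)=\int_{-1/2}^{1/2}\sqrt{\lambda\cos^2\xi s+(1-\lambda)\sin^2\xi s}\;ds,\qquad
G(\xi)=\max_\lambda g(\lambda,\xi)^2 .
\end{equation}

\medskip\noindent\textbf{(I)} \emph{For any two light paths of duration $T$ and any $\omega>0$,}
\begin{equation}\label{main}
R(\omega)<\frac25\,G(\omega T).
\end{equation}
\emph{At each frequency the right side is the supremum of $R$. It is approached by planar interferometers whose two beams leave and return to one beam splitter. The supremum is the same in the electric approximation.}
\medskip

For the proof, let $D(t)=\Phi(\bx_1,\bu_1)-\Phi(\bx_2,\bu_2)$, and put
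\[
C=\frac1T\int D\cos\omega t\,dt,\qquad S=\frac1T\int D\sin\omega t\,dt .
\]
Then $2H=C+iS$. All products of the $\Phi$'s are real, so $4R=\|C\|^2+\|S\|^2$. We may suppose $R>0$ and set $\lambda=\|C\|^2/4R$. Two polygonal paths can occupy the same point with perpendicular directions at only finitely many times. By (\ref{key}), $\|D(t)\|^2<8/5$ at all other times. Consequently
\[
4R=\frac1T\int\big(D,\,C\cos\omega t+S\sin\omega t\big)\,dt
<\sqrt{\frac85}\;\frac1T\int\|C\cos\omega t+S\sin\omega t\|\,dt .
\]
The square of the last norm is
\[
4R\,[\lambda\cos^2\omega t+(1-\lambda)\sin^2\omega t]+(C,S)\sin2\omega t .
\]
The final term is odd in $t$. Pairing $t$ with $-t$ and using the concavity of the square root, we see that dropping it cannot decrease the integral. Thus $4R<\sqrt{8/5}\,\sqrt{4R}\;g(\lambda,\omega T)$, or
\begin{equation}\label{lambda}
R<\frac25\,g(\lambda,\omega T)^2 ,
\end{equation}
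which implies (\ref{main}).

To approach the bound, let $\bu_\vartheta=(\cos\vartheta,\sin\vartheta,0)$ and write
\begin{equation}\label{planar}
\Phi(0,\bu_\vartheta)=\Phi_0+\tfrac12(\Phi_c\cos2\vartheta+\Phi_s\sin2\vartheta),
\end{equation}
with $\Phi_0=\frac12(e^A_{xx}+e^A_{yy})$, $\Phi_c=e^A_{xx}-e^A_{yy}$ and $\Phi_s=2e^A_{xy}$. These three functions are mutually orthogonal, and $\|\Phi_c\|^2=\|\Phi_s\|^2=8/5$. Take the maximizing $\lambda$ in (\ref{G}), and choose $\vartheta(t)$ so that $(\cos2\vartheta,\sin2\vartheta)$ points along $(\sqrt\lambda\cos\omega t,\sqrt{1-\lambda}\sin\omega t)$.

Divide the storage time into $M$ equal intervals with midpoints $t_j$. During interval $j$, send the first beam out from the origin and back along $\bu_{\vartheta(t_j)}$. Send the second beam out and back along the perpendicular direction in the plane. Both stay within $T/2M$ of the origin. As $M\to\infty$, therefore, $D(t)$ tends to $\Phi_c\cos2\vartheta+\Phi_s\sin2\vartheta$, boundedly and almost everywhere. In the limit
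\[
\sqrt\lambda\,(C,\Phi_c)+\sqrt{1-\lambda}\,(S,\Phi_s)=\tfrac85\,g(\lambda,\omega T).
\]
The left side is at most $\sqrt{4R}\sqrt{8/5}$, so the limit of $R$ is at least $\frac25G$. The steering mirrors at the origin may be slightly separated, since $R$ is continuous in their positions. In the electric approximation the same construction applies, and the same upper bound holds with $\le$, by the case $r=0$ of (\ref{key}). This completes the proof of (I).

The choice $\lambda=1/2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{Gbounds}
\frac12\le G(\xi)\le\frac{1+|\sinc\xi|}{2}.
\end{equation}
In the low-frequency limit $G\to1$, and (\ref{main}) reproduces the Michelson value $2/5$. When $\omega T$ is a positive multiple of $\pi$, and also as $\omega T\to\infty$, the optimum is exactly $1/5$.

\medskip

Consider next a cavity with round-trip time $T$, whose closed path we continue periodically. Let the carrier be resonant, with frequency $\omega_0$ and circulating power $P$. Let light escape only through a coupler of amplitude reflectivity $\varrho$. Summing over round trips gives an outgoing sideband $B$ with
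\[
|B|^2=\frac{P\omega_0^2(1-\varrho^2)\,|\delta T|^2}{|1-\varrho e^{-i\omega T}|^2}.
\]
At the resonance $\omega_k=2\pi k/T$ this becomes
\begin{equation}\label{Ak}
\|B\|^2=\frac{\omega_0^2E}{2\kappa}\,\cA_k,\qquad
\cA_k=\Big\|\frac1T\int_{-T/2}^{T/2}\Phi\,e^{i\omega_kt}\,dt\Big\|^2 .
\end{equation}
Here $E=PT$ is the stored energy, and $\kappa=2(1-\varrho)/[(1+\varrho)T]$ is the half linewidth at high finesse. The antenna factor $\cA_k$ thus compares geometries at equal energy and linewidth.

Call a closed path \emph{retraced} if $\bx(-t)=\bx(t)$ for some origin of time. Every standing-wave cavity is retraced, including the L-shaped ones of \cite{nishizawa,zhang,guoL}. So are the synchronous recycling cavity of \cite{nishizawa} and the folded loop of \cite{heisig}, when their two corner mirrors are taken to coincide.

\medskip\noindent\textbf{(II)} \emph{For every $k\ge1$,}
\begin{equation}\label{cav}
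\cA_k<\frac15\quad\textit{for all closed paths},\qquad
\cA_k<\frac{8}{5\pi^2}\quad\textit{for retraced paths},
\end{equation}
\emph{and both constants are sharp. Let $M\ge3$ be odd, and let a ring follow the longest diagonals of a regular $M$-gon. With $\eta=\pi/M$, this star-shaped ring has}
\begin{equation}\label{star}
\cA_1\ge\frac15\Big[\sinc\eta-\frac{\eta^2}{252}\Big(13+69\tan^2\frac\eta2\Big)\Big]^2 .
\end{equation}
\medskip

To prove (\ref{cav}), apply (I) to the two paths $\bx(t)$ and $\bx(t+\pi/\omega_k)$. By periodicity $\delta T_2=-\delta T_1$, so $R(\omega_k)=\cA_k$. The first bound follows from $G(2\pi k)=1/2$. On a retraced path $\Phi$ is even in $t$, because it is even in $\bu$. Then $S=\frac2T\int\Phi\sin\omega_kt\,dt=0$ and $\lambda=1$. Since $g(1,2\pi k)=2/\pi$, eq.~(\ref{lambda}) gives the second bound.

For sharpness, use the first beam of the construction above and eq.~(\ref{planar}). With $\vartheta=\omega_kt/2$, the vector inside the norm in (\ref{Ak}) tends to $(\Phi_c+i\Phi_s)/4$, whose squared norm is $1/5$. Alternatively, take $\vartheta=0$ where $\cos\omega_kt>0$ and $\vartheta=\pi/2$ elsewhere. This gives a retraced path, and the vector tends to $\Phi_c/\pi$, whose squared norm is $8/(5\pi^2)$.

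For the star, put its centre at the origin and set $\omega=2\pi/T$. Traverse it so that side $j$ has direction $\vartheta_j=j(\pi+\eta)$ and its midpoint is passed at $t_j=jT/M$. On that side $\bx=s\bu+d\mathbf v$, where $\mathbf v$ is a unit normal to the side in the plane of the star, and
\[
t=t_j+s,\qquad|\omega s|\le\eta,\qquad\omega d=\eta\tan(\eta/2).
\]
We project on $\Psi=\Phi_c+i\Phi_s$, which satisfies
\[
\|\Psi\|^2=\tfrac{16}5,\qquad\sum_A|\Psi|^2=1+6n_z^2+n_z^4\le(1+3n_z^2)^2 .
\]
By (\ref{planar}), $(\Phi(0,\bu),\Psi)=\frac45e^{-2i\vartheta_j}$, and this phase cancels $e^{i\omega t_j}$. Only the part $\cos(\omega\bn\cdot\bx)$ of the exponential survives the sky average. Hence
\[
\begin{split}
\big|(\Phi(\bx,\bu)-\Phi(0,\bu),\Psi)\big|
&\le\frac{\omega^2}2\Big\langle[1-(\bn\cdot\bu)^2](1+3n_z^2)(\bn\cdot\bx)^2\Big\rangle\\
&=\frac{\omega^2(13s^2+23d^2)}{105}.
\end{split}
\]
Here we used the moments $\langle n_x^2\rangle=\frac13$, $\langle n_x^4\rangle=\frac15$, $\langle n_x^2n_y^2\rangle=\frac1{15}$, $\langle n_x^4n_y^2\rangle=\frac1{35}$ and $\langle n_x^2n_y^2n_z^2\rangle=\frac1{105}$. Along a side, the mean of $e^{i\omega s}$ is $\sinc\eta$ and the mean of $\omega^2s^2$ is $\eta^2/3$. The projection of the vector in (\ref{Ak}) therefore has modulus at least $4/5$ times the bracket in (\ref{star}), and that bracket is positive. Dividing by $\|\Psi\|$ and squaring proves (\ref{star}).

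For $M=5$, $7$ and $9$, eq.~(\ref{star}) gives $\cA_1>0.163$, $0.181$ and $0.189$, and it tends to $1/5$ as $M$ grows. For comparison, $8/(5\pi^2)=0.1621\ldots$ Thus a pentagram of five mirrors has a larger antenna factor than any retraced cavity, however many mirrors that cavity has. Nine mirrors come within $6\%$ of the optimum over all closed paths.

\medskip

It remains to ask how wide a band can be covered. Here we allow recycling, detuning and coupled cavities. A \emph{passive network} is a finite set of directed straight segments joining free nodes, with lasers and output ports at the nodes. Each node maps its incoming amplitudes to its outgoing ones by a constant matrix of norm at most one. The matrix is unitary if the node is lossless.

Segment $j$ has length $L_j$, direction $\bu_j$ and stationary carrier amplitude $\alpha_j$, with $|\alpha_j|^2$ the power. The stored energy is $E=\sum_j|\alpha_j|^2L_j$. The wave $h=e^{i\omega\tau}$ produces a sideband $B_p(\omega)e^{i\omega\tau}$ at output port $p$.

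\medskip\noindent\textbf{(III)} \emph{Every passive network satisfies}
\begin{equation}\label{sum}
\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\sum_p\|B_p(\omega)\|^2\le\frac{\omega_0^2E}{6}.
\end{equation}
\emph{Equality holds if the network is lossless and every excitation eventually leaves through the ports. In the electric approximation the same statements hold with $1/6$ replaced by $2/15$.}
\medskip

The proof uses the wavefronts of the GW as surfaces of constant time. Let $s$ be the distance along segment $j$, and put $\mu_j=\bn\cdot\bu_j$. We may assume that all $\mu_j<1$, since this excludes only finitely many directions. The first-order field $\beta_j$ is driven by the phase shift of eq.~(\ref{delay}). In the variables $(\tau,s)$, the operator $\partial_t+\partial_s$ of propagation becomes $(1-\mu_j)\partial_\tau+\partial_s$, so that
\begin{equation}\label{transport}
\big[(1-\mu_j)\partial_\tau+\partial_s\big]\beta_j=-\frac{i\omega_0}{2}\,\alpha_jF^A(\bu_j)\,h(\tau).
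\end{equation}
The node conditions relate fields at a single event, and hence at a single value of $\tau$.

Take $h=\delta(\tau)$. All $\beta_j$ vanish for $\tau<0$, and immediately afterwards $\beta_j=-i\omega_0\alpha_jF^A(\bu_j)/[2(1-\mu_j)]$. Define
\[
U(\tau)=\sum_j(1-\mu_j)\int_0^{L_j}|\beta_j|^2\,ds .
\]
For $\tau>0$, eq.~(\ref{transport}) and the passivity of the nodes give
\[
\frac{dU}{d\tau}=\sum_j\big(|\beta_j(\tau,0)|^2-|\beta_j(\tau,L_j)|^2\big)\le-\sum_p|\beta_p(\tau)|^2 .
\]
The outputs $\beta_p$ are the impulse responses, so their Fourier transforms are the $B_p$. By Parseval's theorem,
\begin{equation}\label{dir}
\int_{-\infty}^\infty\frac{d\omega}{2\pi}\sum_p|B_p|^2\le U(0^+)=\frac{\omega_0^2}4\sum_j|\alpha_j|^2L_j\,\frac{F^A(\bu_j)^2}{1-\mu_j},
\end{equation}
with equality for a lossless network in which $U\to0$. Summing over $A$ and averaging over the sky, every segment gives the same factor
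\[
\Big\langle\frac{(1-\mu^2)^2}{1-\mu}\Big\rangle=\big\langle(1-\mu^2)(1+\mu)\big\rangle=\frac23 .
\]
This proves (\ref{sum}). In the electric approximation $\tau$ is replaced by $t$, and the factors $1-\mu_j$ are absent. The average is then $\langle(1-\mu^2)^2\rangle=8/15$, which completes the proof.

With coherent input light, the output of a passive network is coherent. The quantum Cram\'er--Rao bound \cite{twc} then limits the squared signal-to-noise ratio to four times the number of signal photons, that is, to $(4/\hbar\omega_0)\int\sum_p|\beta_p|^2dt$. Let $S_h^A(f,\bn)$ be the one-sided strain noise of any stationary linear readout, with $f=\omega/2\pi$. Its squared signal-to-noise ratio is $4\int_0^\infty|\tilde h|^2df/S_h^A$. Comparing the two expressions for arbitrary waveforms gives
\[
\frac1{S_h^A}\le\frac1{\hbar\omega_0}\sum_p\big(|B_p(\omega)|^2+|B_p(-\omega)|^2\big),
\]
and therefore
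\begin{equation}\label{mizuno}
\int_0^\infty\Big\langle\sum_A\frac1{S_h^A(f,\bn)}\Big\rangle\,df\le\frac{\omega_0E}{6\hbar}.
\end{equation}
A lossless cavity with a resonant carrier attains this value when its phase quadrature is read out.

At long wavelengths an optimally oriented Fabry--Perot Michelson interferometer has $S_h=\hbar(\kappa^2+\omega^2)/(\kappa\omega_0E)$ \cite{kimble}. The integral of $1/S_h$ is the familiar $\omega_0E/4\hbar$, which becomes $\omega_0E/10\hbar$ after the sky average. By (\ref{mizuno}), no passive network with the same stored energy improves on this by more than a factor $5/3$, even when all frequencies and all ports are counted. Applying (\ref{sum}) to each beam of a two-beam interferometer gives $\int\|\delta T\|^2d\omega/2\pi=T/6$, and hence
\begin{equation}\label{area}
\int_0^\infty R\,df\le\frac1{3T}.
\end{equation}
We do not claim that the constant in this last consequence is sharp.

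These are limits for ideal optics. Statements (I) and (II) concern the antenna response and leave the optical gain of recycling cavities free, whereas (III) includes that gain. Squeezed light, active elements and optomechanical effects lie outside (\ref{mizuno}). The losses and thermal noise of additional mirrors, and the rotation of the Earth, would have to be assessed before preferring a star-shaped ring in practice.

The question of the title can now be answered. By (I), the magnetic components \textbf{cannot} raise the best sky-averaged response at any frequency, whatever the arrangement of the two beams. By (III), they and all higher-order terms together multiply the integrated squared response of a lossless network by exactly $5/4$. Folding the light \textbf{can} carry the response to arbitrarily high frequency at fixed storage time. The best squared response there is one half of the long-wavelength Michelson value, and by (\ref{area}) a response of that order is confined to a total bandwidth of order $1/T$.

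\end{document}
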